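\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divv}{div}

\begin{document}

\title[Maximal Regularity and Time Regularity in the Mean]{Non-Autonomous Maximal $L^p$-Regularity under Time Regularity in the Mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove maximal $L^q(L^p)$-regularity for divergence form operators whose coefficients have half a time derivative in an averaged, scale invariant sense. For $VMO$ coefficients that are $\beta$-H\"older in time with values in $L^r$ we find the exact range of $(\beta,r,p)$. For coefficients that jump across a $C^1$ interface whose motion is $\gamma$-H\"older, the sharp condition is $\gamma>1-\frac1{2p}$.
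\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be bounded and open and let $T\in(0,\infty)$. Our subject is the Cauchy problem
\begin{equation}\label{nacp}\tag{NACP}
\left\{\begin{aligned}\dot u(t)+L(t)u(t)&=f(t)\\ u(0)&=u_0,\end{aligned}\right.
\end{equation}
where $L(t)=-\divv(A(t,\cdot)\nabla)$ carries Dirichlet boundary conditions and $A$ is real, bounded and uniformly elliptic. For $p,q\in(1,\infty)$ let $L_p(t)$ be the realization on $L^p(\Omega)$, and put $X=L^q(0,T;L^p(\Omega))$ and $Z=(L^p(\Omega),D(L_p(0)))_{1-1/q,q}$. The problem has \emph{maximal $L^q(L^p)$-regularity} if for all $f\in X$ and $u_0\in Z$ there is exactly one solution $u\in W^{1,q}(0,T;L^p(\Omega))$ with $u(t)\in D(L_p(t))$ almost everywhere, and
\[
\|\dot u\|_X+\|L_p(\cdot)u(\cdot)\|_X\le C(\|f\|_X+\|u_0\|_Z).
\]

Such estimates are the usual starting point for quasilinear problems. Since the domains $D(L_p(t))$ vary, some regularity of $A$ in time is needed~\cite{BMV24}. For $p=2$ it is enough that
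\begin{equation}\label{eq:classical}
\|A(t)-A(s)\|_{L^\infty(\Omega)}\le C|t-s|^\beta\qquad\text{for some }\beta>\tfrac12,
\end{equation}
see \cite{OS10,HO15}, and \cite{DZ17,AE16,AO19} for refinements. The exponent $\beta=\frac12$ does not suffice. This was shown for abstract forms in~\cite{Fac17} and for differential operators by Niebel~\cite{Nie26}.

For $p\ge2$, Fackler \cite[Theorem~6.6]{Fac15} obtained maximal regularity on $C^1$ domains from \eqref{eq:classical} and a uniform $VMO$ condition in space. In \cite{Fac18} he reached all $p$ and relaxed \eqref{eq:classical} to $A\in W^{1/2+\eps,\max\{q,2\}}(0,T;L^\infty(\Omega))$. On $\R^N$, Bechtel~\cite{Bec22} treats systems and lowers $\beta$ in exchange for fractional smoothness in space. All these results control the increments of $A$ uniformly in the space variable, and none of them admits a discontinuity that moves. Moving discontinuities have been handled in spaces of negative order~\cite{DER17} and, for smooth interfaces, by a change of variables~\cite{PS16}.

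We show that only local averages of the increments matter. For $\sigma>1$ let $a_{\sigma,j}(t,x)$ be the $L^\sigma$ mean of $(s,y)\mapsto|A(t,y)-A(s,y)|$ over the backward parabolic cylinder of radius $2^{-j}$ at $(t,x)$. The square function $G_\sigma=(\sum_j4^ja_{\sigma,j}^2)^{1/2}$ is a half time derivative in the mean. It is bounded under \eqref{eq:classical}. Theorem~\ref{thm:main} gives maximal regularity when $G_\sigma$ merely lies in a scale invariant Morrey space, with no smallness and no continuity in time. The spatial hypothesis is a gradient estimate, which holds in Fackler's setting. For real coefficients the theorem contains the results of \cite{Fac15,Fac18} just quoted.

We apply it to two model problems and obtain the exact range of exponents in both. First, let the coefficients jump across a $C^1$ interface whose motion is $\gamma$-H\"older. Then maximal regularity holds if $\gamma>1-\frac1{2p}$, and it can fail at the endpoint (Theorem~\ref{thm:interface}). This exponent is familiar as the time regularity of boundary traces in the smooth theory~\cite{PS16}. Second, keep Fackler's spatial hypotheses and replace $L^\infty(\Omega)$ in \eqref{eq:classical} by $L^r(\Omega)$, $1\le r\le\infty$. Then all such coefficients have maximal regularity if and only if
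\begin{equation}\label{eq:range}
\beta>\frac12,\qquad \beta\ge\frac N{2r},\qquad \beta>\frac12+\frac N{2r}-\frac N{2p}
\end{equation}
(Theorem~\ref{thm:Lr}). In particular $L^\infty$ may be replaced by $L^{\max\{p,N\}}$ at no cost in $\beta$, and by no larger Lebesgue space.

Like \cite{HM00,Fac15}, we start from the representation formula of Acquistapace and Terreni~\cite{AT87}. Its leading term is usually treated as a pseudodifferential operator~\cite{PS06}, which requires continuity in time. We use almost orthogonality in space instead. The remainder is controlled by a trace inequality of Fefferman--Phong type~\cite{Fef83,CF90}. We do not claim that our condition is necessary for an individual $A$. Nor do we treat complex coefficients or recover Bechtel's theorem.

Section~\ref{sec:background} collects the tools and Section~\ref{sec:main} proves the general theorem. Its spatial hypothesis is verified in Section~\ref{sec:assumptions}. The last two sections deal with the model problems.

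\section{Mathematical Background}\label{sec:background}

\subsection{Operators in divergence form}

A \emph{coefficient field} is a measurable map $A\colon\R\times\Omega\to\R^{N\times N}$ with $|A\xi|\le\Lambda|\xi|$ and $A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$. A field given on $[0,T]$ is continued by $A(0)$ to the left and by $A(T)$ to the right. Unless stated otherwise, functions on $\Omega$ are extended to $\R^N$ by zero.

Let $\cL(t)=-\divv(A(t)\nabla)\colon H^1_0(\Omega)\to H^{-1}(\Omega)$ and let $L(t)$ be its part in $L^2(\Omega)$. The semigroup $e^{-hL(t)}$ extends to $H^{-1}(\Omega)$, is contractive on every $L^p(\Omega)$ and is analytic for $1<p<\infty$ \cite{Ouh05}. Its generator on $L^p(\Omega)$ is $-L_p(t)$. We use the following standard consequences.
\begin{itemize}
\item The inverses $L_p(t)^{-1}$ are uniformly bounded, because $\Omega$ is bounded.
\item If $v\in H_0^1(\Omega)\cap D(L_p(t))$, then $\cL(t)v=L_p(t)v$. To see this, apply $e^{-hL(t)}$ and let $h\to0$.
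\item Solutions of \eqref{nacp} in $W^{1,q}(0,T;L^p(\Omega))$ are unique, because accretivity gives $\frac{d}{dt}\|u\|_p^p\le0$ when $f=0$.
\end{itemize}
The semigroups depend strongly continuously on the coefficients under almost everywhere convergence, so all expressions below are measurable in $t$.

By a \emph{weak solution} we mean Lions' solution in $L^2(H_0^1)\cap H^1(H^{-1})$. Its propagator is denoted by $\Gamma_A(t,s)$. With $C,c>0$ depending only on $N$ and $\Lambda$ one has the Gaussian bounds \cite{Aro68,Dan00}, \cite[Chapter~6]{Ouh05}
\begin{equation}\label{eq:gauss}
|\Gamma_A(s+h,s)\phi|(x)+|hL(t)e^{-hL(t)}\phi|(x)\le Ch^{-N/2}\int_\Omega e^{-c|x-y|^2/h}|\phi(y)|\,dy.
\end{equation}

\subsection{Means over cylinders}

Put $\rho_j=2^{-j}$ and $Q_\rho(t,x)=(t-\rho^2,t)\times B(x,\rho)$. For a cylinder $Q=I\times B$ we use the normalized norms
\[
\|g\|_{q,p;Q}=\biggl(\frac1{|I|}\int_I\Bigl(\frac1{|B|}\int_B|g|^p\Bigr)^{q/p}\biggr)^{1/q},\qquad \|g\|_{p;Q}=\|g\|_{p,p;Q}.
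\]

\begin{definition}
For $\sigma\in[1,\infty)$, $j\ge0$ and $(t,x)\in(0,T)\times\Omega$ let
\[
a_{\sigma,j}(t,x)=\bigl\|(s,y)\mapsto A(t,y)-A(s,y)\bigr\|_{\sigma;Q_{\rho_j}(t,x)},\qquad
G_\sigma=\Bigl(\sum_{j\ge0}4^ja_{\sigma,j}^2\Bigr)^{1/2}.
\]
Outside $(0,T)\times\Omega$ these functions are set equal to zero.
\end{definition}

Since $A$ is bounded,
\begin{equation}\label{eq:means}
a_{\sigma,j}\le a_{\kappa,j}\lesssim a_{\sigma,j}^{\sigma/\kappa}\qquad\text{for }\sigma\le\kappa.
\end{equation}

\subsection{Vector-valued harmonic analysis}

Let $M_t$ and $M_x$ be the uncentred maximal operators in time and in space, and let $\cM=M_tM_x$. They are bounded on $L^q(\R;L^p(\R^N;\ell^2))$ for all $p,q\in(1,\infty)$ \cite{RdF86}.

Let $\Delta$ be the Dirichlet Laplacian on $\Omega$ and $D_\tau=\tau\Delta e^{\tau\Delta}$. For $\lambda\in[1,4]$ and $k\in\mathbb Z$ write $D_k^\lambda=D_{\lambda4^{-k}}$. The spectral theorem gives
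\begin{equation}\label{eq:calderon}
\operatorname{Id}=4\int_1^4\sum_k(D_k^\lambda)^2\,\frac{d\lambda}\lambda\qquad\text{strongly on }L^2(\Omega).
\end{equation}
On $L^p(\Omega)$ the operator $-\Delta$ has a bounded $H^\infty$-calculus of angle less than $\frac\pi2$ \cite[Corollary~5.2]{KW01}. By Khintchine's inequality and duality, uniformly in $\lambda$,
\begin{equation}\label{eq:LP}
\Bigl\|\Bigl(\sum_k|D_k^\lambda g|^2\Bigr)^{1/2}\Bigr\|_p\lesssim\|g\|_p,\qquad
\Bigl\|\sum_kD_k^\lambda g_k\Bigr\|_p\lesssim\Bigl\|\Bigl(\sum_k|g_k|^2\Bigr)^{1/2}\Bigr\|_p.
\end{equation}
The next lemma is a form of the usual almost orthogonality principle.

\begin{lemma}\label{lem:orth}
Let $(S_j)_{j\ge0}$ be linear operators on $L^2((0,T)\times\Omega)$ with $|S_jg|\le C\cM g$, and put $\mu_j(\tau)=\min\{4^j\tau,(4^j\tau)^{-1}\}^{1/2}$. The following estimates hold uniformly in $n$ for functions in $L^2\cap X$.
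\begin{enumerate}[label=\normalfont(\alph*)]
\item If $\|D_\tau S_j\|_{2\to2}\le C\mu_j(\tau)$, then $\|\sum_{j\le n}S_jg_j\|_X\lesssim\|(\sum_j|g_j|^2)^{1/2}\|_X$.
\item If in addition $\|S_jD_\tau\|_{2\to2}\le C\mu_j(\tau)$, then $\|\sum_{j\le n}S_jg\|_X\lesssim\|g\|_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (b). For $l,m\in\mathbb Z$ consider the diagonal operator
\[
(g_j)_j\mapsto(D^\lambda_{j+l}S_jD^{\lambda'}_{j+m}g_j)_j.
\]
By \eqref{eq:gauss} its entries are dominated by iterates of $\cM$, so it is uniformly bounded on every $L^{\tilde q}(L^{\tilde p}(\ell^2))$ with $\tilde p,\tilde q\in(1,\infty)$. On $L^2(\ell^2)$ its norm is $\lesssim2^{-\max\{|l|,|m|\}}$. By interpolation its norm on $X(\ell^2)$ is $\lesssim2^{-\eps\max\{|l|,|m|\}}$ for some $\eps>0$. From \eqref{eq:calderon},
\[
\sum_{j\le n}S_jg=16\int_1^4\!\!\int_1^4\sum_{l,m}\sum_{j\le n}D^\lambda_{j+l}\bigl(D^\lambda_{j+l}S_jD^{\lambda'}_{j+m}\bigr)D^{\lambda'}_{j+m}g\,\frac{d\lambda\,d\lambda'}{\lambda\lambda'}.
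\]
Apply \eqref{eq:LP} to the two outer factors and sum over $l$ and $m$. For (a), insert \eqref{eq:calderon} on the left only.
\end{proof}

\subsection{Gradient estimates}

We now formulate the spatial hypothesis.

\begin{definition}\label{def:regular}
Let $\mathcal A$ consist of $A$ and the time independent fields $A(t)^T$, $t\in\R$. We call $A$ \emph{regular} if for all $\nu\in(2,\infty)$ and $h_0>0$ there is $K$ with the following property. For $\tilde A\in\mathcal A$, $s\in\R$, $h\le h_0$ and $g\in L^\nu((s,s+h)\times\Omega)$, the weak solution of $\dot v-\divv(\tilde A\nabla v)=g$, $v(s)=0$, satisfies
\[
\|\nabla v\|_{L^\nu((s,s+h)\times\Omega)}\le Kh^{1/2}\|g\|_{L^\nu((s,s+h)\times\Omega)}.
\]
\end{definition}

Put $\omega_\rho(x)=\rho^{-N}(1+|x|/\rho)^{-N-5}$, so that $\omega_\rho*|\phi|\lesssim M_x\phi$.

\begin{lemma}\label{lem:gradient}
Let $A$ be regular, $\tilde A\in\mathcal A$ and $\nu<\infty$. For $\rho\le1$, $s\in\R$, $x\in\R^N$ and $\phi\in L^2(\Omega)$,
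\[
\|\nabla\Gamma_{\tilde A}(\cdot,s)\phi\|_{\nu;(s+\rho^2/8,s+\rho^2)\times B(x,N\rho)}\lesssim\rho^{-1}(\omega_\rho*|\phi|)(x).
\]
\end{lemma}

\begin{proof}
We may assume $\nu>2$. After splitting $\phi$, we may also assume that it is supported in a ball of radius $\rho$ at distance $d\rho$ from $x$. Let $v=\Gamma_{\tilde A}(\cdot,s)\phi$. Caccioppoli's inequality holds up to the boundary because $v(t)\in H_0^1(\Omega)$. Together with \eqref{eq:gauss} it bounds the $L^2$ mean of $\nabla v$ over the cylinder by $C\rho^{-N-1}e^{-cd^2}\|\phi\|_1$.

Next let $\chi(t)$ vanish for $t\le s+\rho^2/16$, equal $1$ for $t\ge s+\rho^2/8$, and satisfy $|\chi'|\lesssim\rho^{-2}$. Then $\chi v$ solves the equation with $g=\chi'v$. Definition~\ref{def:regular} and \eqref{eq:gauss} bound the $L^{2\nu}$ mean of $\nabla v$ by $C\rho^{-N-1}\|\phi\|_1$. By H\"older's inequality the $L^\nu$ mean is at most $C\rho^{-N-1}e^{-c'd^2}\|\phi\|_1$, which gives the claim.
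\end{proof}

\section{Maximal Regularity via Square Functions in the Mean}\label{sec:main}

The general result reads as follows.

\begin{theorem}\label{thm:main}
Let $A$ be a regular coefficient field on $[0,T]\times\Omega$ and $p,q\in(1,\infty)$. Suppose that for some $\sigma>1$, $p_1\in(p,\infty]$ and $q_1\in(q,\infty]$ one of the following holds.
\begin{enumerate}
\item[\normalfont(M)] $q_1>p$ and $\displaystyle\sup_{z\in\R^{1+N}}\sup_{R\le1}R\,\|G_\sigma\|_{q_1,p_1;Q_R(z)}<\infty$.
\item[\normalfont(S)] $\frac2{q_1}+\frac N{p_1}<1$ and $G_\sigma\in L^{q_1}(0,T;L^{p_1}(\Omega))$.
\end{enumerate}
Then \eqref{nacp} has maximal $L^q(L^p)$-regularity. For $u_0=0$ and bounded $f$ the solution is the weak solution. For $u_0=0$ the constant depends on $A$ only through $\Lambda$, the constants $K$ and the bound for $G_\sigma$.
\end{theorem}

The Morrey condition (M) respects parabolic scaling and is the one used in our applications. The subcritical condition (S) is included for Remark~\ref{rem:fackler}.

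A parabolic dilation by a power of two changes $G_\sigma$ by a constant factor and a bounded term, and it preserves regularity. For the next two propositions we therefore assume $T\le1$ and $\operatorname{diam}\Omega\le1$. Let $f$ be bounded and let $u$ be the weak solution with $u(0)=0$. Both are extended by zero to negative times. Put $I_j(t)=(t-\rho_j^2,t-\rho_j^2/4)$ and
\[
F_t(s,y)=(A(s,y)-A(t,y))\nabla u(s,y),\qquad
H_\sigma(t,x)=\Bigl(\sum_{j\ge0}4^j\|F_t\|_{\sigma;Q_{\rho_j}(t,x)}^2\Bigr)^{1/2}.
\]

\subsection{The Acquistapace--Terreni formula}

The first step uses no regularity in time.

\begin{proposition}\label{prop:AT}
Let $A$ be regular and $\sigma\in(1,2]$. If $H_\sigma\in X$, then $u(t)\in D(L_p(t))$ for almost all $t$ and
\[
\|L_p(\cdot)u(\cdot)\|_X\lesssim\|f\|_X+\|H_\sigma\|_X.
\]
\end{proposition}

\begin{proof}
For fixed $t$ we have $\dot u+\cL(t)u=f+\divv F_t$. Variation of constants gives
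\[
u(t)=\sum_{j\ge0}U_j(t),\qquad U_j(t)=\int_{I_j(t)}e^{-(t-s)\cL(t)}\bigl(f(s)+\divv F_t(s)\bigr)\,ds,
\]
with convergence in $H^{-1}(\Omega)$, uniformly in $t$. By \eqref{eq:gauss} and analyticity, $U_j(t)\in D(L_p(t))$. Moreover $L_p(\cdot)U_j=S_jf+\Theta_jg_j$, where
\begin{gather*}
(S_jf)(t)=\int_{I_j(t)}L(t)e^{-(t-s)L(t)}f(s)\,ds,\qquad
(\Theta_jg)(t)=\rho_j^2L(t)e^{-\rho_j^2L(t)/8}g(t),\\
g_j(t)=\rho_j^{-2}\int_{I_j(t)}e^{-(t-s-\rho_j^2/8)\cL(t)}\divv F_t(s)\,ds.
\end{gather*}
Note that $g_j\in L^2((0,T)\times\Omega)$.

\emph{Step 1: $S_j$ and $\Theta_j$ satisfy the hypotheses of Lemma~\ref{lem:orth}.} Domination by $\cM$ follows from \eqref{eq:gauss}. Let $P=hL(t)e^{-hL(t)}$. Coercivity and analyticity give
\[
\|\nabla e^{-hL(t)}\phi\|_2+\|\nabla P\phi\|_2\lesssim h^{-1/2}\|\phi\|_2,
\]
and the same holds for the Laplacian. We use the form of $L(t)$ and the form of $\Delta$, respectively, to get
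\begin{align*}
|(D_\tau P\phi,\psi)|&\le\Lambda h\|\nabla e^{-hL(t)}\phi\|_2\|\nabla D_\tau\psi\|_2\lesssim(h/\tau)^{1/2}\|\phi\|_2\|\psi\|_2,\\
|(D_\tau P\phi,\psi)|&\le\tau\|\nabla P\phi\|_2\|\nabla e^{\tau\Delta}\psi\|_2\lesssim(\tau/h)^{1/2}\|\phi\|_2\|\psi\|_2.
\end{align*}
The same bounds hold for $P^*$ in place of $P$, and hence for $PD_\tau$. They are uniform in $t$, and only $h\approx4^{-j}$ occurs in $S_j$ and $\Theta_j$. Young's inequality in time gives the required $L^2$ estimates.

\emph{Step 2: $(\sum_j|g_j|^2)^{1/2}\lesssim H_\sigma$.} Write $\rho=\rho_j$. For $\phi\in L^2(\Omega)$,
\[
(g_j(t),\phi)=-\rho^{-2}\int_{I_j(t)}\int_{\R^N}F_t(s)\cdot\nabla e^{-(t-s-\rho^2/8)L(t)^*}\phi\,dy\,ds.
\]
Here $t-s-\rho^2/8\in(\rho^2/8,\rho^2)$. Write the $y$-integral as the integral over $x'\in\R^N$ of the means over $B(x',\rho)$. H\"older's inequality and Lemma~\ref{lem:gradient} for $A(t)^T$, with $\nu$ conjugate to $\sigma$, give
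\[
|(g_j(t),\phi)|\lesssim\rho^{-1}\int_{\R^N}\|F_t\|_{\sigma;Q_\rho(t,x')}\,(\omega_\rho*|\phi|)(x')\,dx'.
\]
Hence $|g_j(t)|\lesssim\rho^{-1}\omega_\rho*\|F_t\|_{\sigma;Q_\rho(t,\cdot)}$ almost everywhere. By Jensen's inequality, the mean of $\|F_t\|_{\sigma;Q_\rho(t,x')}$ over $x'\in B(x,2^l\rho)$ is $\lesssim4^l\|F_t\|_{\sigma;Q_{2^{l+1}\rho}(t,x)}$. Splitting $\omega_\rho$ dyadically, we obtain
\[
|g_j(t,x)|\lesssim\sum_{l\ge0}4^{-l}(2^l\rho_j)^{-1}\|F_t\|_{\sigma;Q_{2^l\rho_j}(t,x)}.
\]
For $x\in\Omega$ we have $(0,t)\times\Omega\subset Q_1(t,x)$, so the terms with $l>j$ add up to at most a multiple of the term $l=j$. Young's inequality on $\ell^2$ proves the claim.

\emph{Step 3: conclusion.} Let $U^n=\sum_{j\le n}U_j$. By Lemma~\ref{lem:orth}, $\|L_p(\cdot)U^n\|_X\lesssim\|f\|_X+\|H_\sigma\|_X$ uniformly in $n$. Let $g$ be the weak limit in $X$ of a subsequence of $L_p(\cdot)U^n$. Along this subsequence $U^n\to L_p(\cdot)^{-1}g$ weakly in $X$. Therefore $u=L_p(\cdot)^{-1}g$.
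\end{proof}

\subsection{A trace inequality}

We bound $H$ directly in terms of $f$. Nothing has to be absorbed, and this is why no smallness is needed.

\begin{proposition}\label{prop:trace}
Under the hypotheses of Theorem~\ref{thm:main} there is $\sigma_0\in(1,2)$ with $\|H_{\sigma_0}\|_X\lesssim\|f\|_X$.
\end{proposition}

\begin{proof}
By \eqref{eq:means} we may assume $\sigma<\min\{p,q,2\}$. Write $G=G_\sigma$, and fix $\kappa>\sigma$ so large that $\frac1{\sigma_0}:=\frac1\sigma+\frac1\kappa<1$.

Let $\cD_k$ be the grid of dyadic cylinders $Q=I\times B$, where $I$ has length $4^{-k}$ and $B$ is a cube of side $\rho_Q=2^{-k}$. Let $\cD=\bigcup_{k\ge0}\cD_k$. For $Q\in\cD_k$ the cylinder $3Q=3I\times3B$ is a union of members of $\cD_k$, and it contains $Q_{\rho_j}(z)$ whenever $z\in Q$ and $j\ge k$. Extend $f$ by zero to $\R^{1+N}$ and put
\[
f_Q=\|\cM f\|_{\sigma;3Q},\qquad f^*=\bigl(\cM((\cM f)^\sigma)\bigr)^{1/\sigma}.
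\]
Then $f_Q\lesssim\inf_Qf^*$ and $\|f^*\|_{L^q(L^p)}\lesssim\|f\|_X$.

\emph{Step 1: a pointwise bound.} By Duhamel's formula $u=\sum_{k\ge0}u_k$ for $t\le T$, where
\[
u_k(t)=\int_{I_k(t)}\Gamma_A(t,s)f(s)\,ds.
\]
Lemma~\ref{lem:gradient} and Minkowski's inequality in $s$ give $\|\nabla u_k\|_{\nu;Q}\lesssim\rho_k\inf_Q\cM f$ for $Q\in\cD_k$ and all $\nu<\infty$. In particular $\sum_k\nabla u_k$ converges absolutely in $L^\nu_{\mathrm{loc}}$. Now let $Q\in\cD_j$. Tiling $3Q$ by members of $\cD_k$ we obtain
\begin{equation}\label{eq:pieces}
\|\nabla u_j\|_{\nu;3Q}\lesssim\rho_jf_Q\quad(\nu<\infty),\qquad
\|\nabla u_k\|_{\sigma;3Q}\lesssim\rho_kf_Q\quad(k\ge j).
\end{equation}
For $Q\in\cD_k$ put $n_Q=\rho_k^{-1}\one_Q\,(\cM(\one_{3Q}|\nabla u_k|^\kappa))^{1/\kappa}$. The maximal theorem and \eqref{eq:pieces} give $\|n_Q\|_{\nu;Q}\lesssim f_Q$ for all $\nu<\infty$.

Let $z=(t,x)\in(0,T)\times\Omega$, and let $Q^k$ be the member of $\cD_k$ containing $z$. We apply H\"older's inequality with the exponents $\sigma$ and $\kappa$, in an order that depends on the sign of $k-j$:
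\[
\bigl\|(A-A(t))\nabla u_k\bigr\|_{\sigma_0;Q_{\rho_j}(z)}\lesssim
\begin{cases}a_{\sigma,j}(z)\,\rho_k\,n_{Q^k}(z),&k\le j,\\ a_{\kappa,j}(z)\,\rho_k\,f_{Q^j},&k>j.\end{cases}
\]
By \eqref{eq:means}, $a_{\kappa,j}\lesssim(\rho_jG)^{\sigma/\kappa}$. Summing over $k$ and $j$ yields
\[
H_{\sigma_0}\lesssim\sum_{Q\in\cD}\rho_QG\,n_Q+\sum_{Q\in\cD}(\rho_QG)^{\sigma/\kappa}f_Q\one_Q.
\]
It thus suffices to estimate $\Sigma=\sum_{Q\in\cD}(\rho_QG)^\theta m_Q$ in $X$, where $\theta\in(0,1]$ and the functions $m_Q\ge0$ are supported in $Q$ with $\|m_Q\|_{\nu;Q}\lesssim f_Q$ for all $\nu<\infty$.

\emph{Step 2: condition (M).} Let $b_Q=\rho_Q\|G\|_{1;Q}$. Define $p_3$ and $q_3$ by
\[
\frac1{p_3}=\eps+\frac{1-\eps}{p_1},\qquad \frac1{q_3}=\eps+\frac{1-\eps}{q_1},
\]
with $\eps>0$ so small that there are $p_2\in(p,p_3)$ and $q_2\in(\max\{p,q\},q_3)$. By (M) and H\"older's inequality, $\rho_Q\|G\|_{q_3,p_3;Q}\lesssim b_Q^\eps$. A second application, with $\nu$ large, gives
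\[
\|(\rho_QG)^\theta m_Q\|_{q_2,p_2;Q}\lesssim b_Q^{\eps\theta}f_Q.
\]
For $g\in X'$ put $g^*=\bigl(M_t((M_x|g|^{p_2'})^{q_2'/p_2'})\bigr)^{1/q_2'}$. Then $\|g\|_{q_2',p_2';Q}\lesssim\inf_Qg^*$. Since $p_2'<p'$ and $q_2'<\min\{p',q'\}$, we also have $\|g^*\|_{L^{q'}(L^{p'})}\lesssim\|g\|_{X'}$. Hence
\begin{equation}\label{eq:dual}
\int\Sigma\,|g|\lesssim\sum_{Q\in\cD}b_Q^{\eps\theta}|Q|\,\inf_Q(f^*g^*).
\end{equation}

Fix $Q_0\in\cD$. The average of $b_Q$ over all $Q\in\cD_k$ contained in $Q_0$ equals $\rho_k\|G\|_{1;Q_0}\lesssim\rho_k/\rho_{Q_0}$. Jensen's inequality and summation over $k$ give the Carleson condition
\[
\sum_{Q\subset Q_0}b_Q^{\eps\theta}|Q|\lesssim|Q_0|.
\]
Apply it to the maximal members of $\cD$ contained in $\{f^*g^*>\lambda\}$ and integrate over $\lambda>0$. This bounds \eqref{eq:dual} by $C\int f^*g^*\lesssim\|f\|_X\|g\|_{X'}$.

\emph{Step 3: condition (S).} Let $Y=L^{q_4}(L^{p_4})$ with $\frac1{q_4}=\frac1q-\frac\theta{q_1}$ and $\frac1{p_4}=\frac1p-\frac\theta{p_1}$. Take $\nu\ge\max\{p_4,q_4\}$. Then Minkowski's inequality gives the first bound in
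\[
\Bigl\|\sum_{Q\in\cD_k}m_Q\Bigr\|_Y\lesssim\Bigl\|\sum_{Q\in\cD_k}f_Q\one_Q\Bigr\|_Y\lesssim\rho_k^{-\theta(2/q_1+N/p_1)}\|f^*\|_{L^q(L^p)}.
\]
The second bound is the embedding $\ell^q(\ell^p)\subset\ell^{q_4}(\ell^{p_4})$. By H\"older's inequality, the $k$-th generation of $\Sigma$ has norm $\lesssim\rho_k^{\theta(1-2/q_1-N/p_1)}\|f\|_X$ in $X$. This is summable.
\end{proof}

\subsection{General data}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let first $u_0=0$. For bounded $f$ the two propositions give $\|L_p(\cdot)u\|_X\lesssim\|f\|_X$ for the weak solution, and then $\dot u=f-L_p(\cdot)u\in X$. The result extends to all $f\in X$ by density and the closedness of $L_p(t)$. Uniqueness was noted in Section~\ref{sec:background}.

For $u_0\in Z$ we use the extension argument of \cite{DZ17,Fac18}. The trace method \cite[Proposition~1.2.10]{Lun95} gives
\[
v\in W^{1,q}(-1,0;L^p(\Omega))\cap L^q(-1,0;D(L_p(0)))
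\]
with $v(-1)=0$, $v(0)=u_0$ and norm $\lesssim\|u_0\|_Z$. The field $A$ satisfies our hypotheses on $[-1,T]$, because its increments vanish for $t\le0$. Solve the problem there with initial value zero and with right hand side $\dot v+L_p(0)v$ on $(-1,0)$ and $f$ on $(0,T)$. By uniqueness the solution equals $v$ on $[-1,0]$. Its restriction to $[0,T]$ is the desired solution.
\end{proof}

The following special case is a H\"older condition in the mean.

\begin{corollary}\label{cor:mean}
Let $A$ be regular and $p\in(1,\infty)$. Suppose that for some $\eps>0$
\begin{equation}\label{eq:mean}
\Bigl(R^{-N}\int_{B(x,R)}a_{1,j}(t,y)^p\,dy\Bigr)^{1/p}\le C\Bigl(\frac{\rho_j}R\Bigr)^{1+\eps}
\end{equation}
for all $(t,x)$ and all $\rho_j\le R\le1$. Then \eqref{nacp} has maximal $L^q(L^p)$-regularity for all $q\in(1,\infty)$.
\end{corollary}

\begin{proof}
Take $\sigma\in(1,1+\eps)$, $p_1=\sigma p$ and $q_1=\infty$. By \eqref{eq:means}, $a_{\sigma,j}\lesssim a_{1,j}^{1/\sigma}\lesssim1$. Hence
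\[
\|G_\sigma\|_{\infty,p_1;Q_R(z)}\lesssim\sum_{\rho_j\le R}\rho_j^{-1}(\rho_j/R)^{(1+\eps)/\sigma}+\sum_{\rho_j>R}\rho_j^{-1}\lesssim R^{-1},
\]
which is (M).
\end{proof}

\begin{remark}\label{rem:fackler}
Let $\bar q=\max\{q,2\}$ and $A\in W^{1/2+\eps,\bar q}(0,T;L^\infty(\Omega))$ with $\eps\in(0,\frac12)$, as in \cite{Fac18}. Then $\alpha_h(t)=\|A(t)-A(t-h)\|_\infty$ satisfies $\|\alpha_h\|_{L^{\bar q}(0,T)}\lesssim h^{1/2+\eps}$. Since $\alpha_h$ is bounded, $\|\alpha_h\|_{L^{q_1}(0,T)}\lesssim h^{1/2+\eps/2}$ for some $q_1>\bar q$. Minkowski's inequality gives $G_2\in L^{q_1}(0,T;L^\infty(\Omega))$. So (S) holds for every $p$.
\end{remark}

\section{The Spatial Assumption for Concrete Coefficients}\label{sec:assumptions}

From now on $\Omega$ is a bounded $C^1$ domain. We say that $A$ is \emph{uniformly $VMO$} if it is the restriction of a coefficient field on $\R\times\R^N$ whose mean oscillation in $x$ over balls of radius $\rho$ tends to zero as $\rho\to0$, uniformly in $t$ and in the ball. In \cite{Fac15} this is required only for balls contained in $\Omega$. On a $C^1$ domain the two versions agree: the estimate passes to the sets $B\cap\Omega$ by \cite{Jon80}, and one then reflects across the boundary in local charts.

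We quote two results of Dong and Kim in the form in which we need them. Case (a) is \cite[Theorem~2.10 of the arXiv version]{DK11a} and case (b) is contained in \cite[Theorem~8.2]{DK11b}.

\begin{theorem}\label{thm:DK}
For $\nu\in(2,\infty)$ there is $\eta=\eta(N,\Lambda,\nu)>0$ with the following property. Let $\tilde A$ be a coefficient field on $\R\times\R^N$ and $R_0>0$. Suppose that one of the following holds.
\begin{enumerate}[label=\normalfont(\alph*)]
\item On each cylinder $Q$ of radius at most $R_0$, the field $\tilde A$ is within $\eta$, in $\|\cdot\|_{1;Q}$, of a function of $t$ alone.
\item On each such cylinder it is within $\eta$ of a function of $x\cdot e$ for some unit vector $e=e(Q)$, and it is within $\eta$ of a constant if $Q$ meets $\R\times\partial\Omega$.
\end{enumerate}
Then there are $\lambda_0$ and $C$, depending only on $N,\Lambda,\nu,\Omega,R_0$, such that the following is true. For $\lambda\ge\lambda_0$, $b\in\R$ and $g\in L^\nu((-\infty,b)\times\Omega)$, the equation $\dot v-\divv(\tilde A\nabla v)+\lambda v=g$ has a unique solution $v\in L^\nu(-\infty,b;W_0^{1,\nu}(\Omega))$, and $\lambda^{1/2}\|\nabla v\|_\nu\le C\|g\|_\nu$.
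\end{theorem}

Apply this with $\lambda=\lambda_0+1/h$ and the right hand side $e^{-\lambda(t-s)}g\one_{(s,s+h)}$. By uniqueness the solution vanishes before time $s$. Multiplying it by $e^{\lambda(t-s)}$ gives the estimate in Definition~\ref{def:regular}. If $A$ is uniformly $VMO$, then for every $\eta>0$ all fields in $\mathcal A$ satisfy (a) with a common $R_0$. We obtain the following.

\begin{corollary}\label{cor:vmo}
On a bounded $C^1$ domain every uniformly $VMO$ coefficient field is regular.
\end{corollary}

\section{Maximal Regularity for Moving Interfaces}

Let $\varphi\colon[0,T]\times\R^N\to\R$ and $\nabla_x\varphi$ be continuous. Suppose that $\varphi(t,\cdot)>0$ outside $\Omega$, that $\nabla_x\varphi\ne0$ wherever $\varphi=0$, and that for some $\gamma\in(0,1]$
\[
|\varphi(t,x)-\varphi(s,x)|\le C|t-s|^\gamma.
\]
Let $A_\pm$ be uniformly $VMO$ fields on $[0,T]\times\R^N$ that are $\beta$-H\"older in time with values in $L^\infty(\R^N)$, where $\beta>\frac12$. Put
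\[
A=A_-\one_{\{\varphi<0\}}+A_+\one_{\{\varphi\ge0\}}.
\]
In general $A(\cdot,x)$ jumps at every point $x$ that the interface passes, and then it has no half derivative in $L^2$. The case of an empty interface is Fackler's theorem.

\begin{theorem}\label{thm:interface}
Let $p\in(1,\infty)$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item If $\gamma>1-\frac1{2p}$, then \eqref{nacp} has maximal $L^q(L^p)$-regularity for all $q\in(1,\infty)$.
\item For $\gamma=1-\frac1{2p}$ there is an example for which this fails for every $q\in(1,\infty)$. In it $\Omega$ is a ball, the interfaces are concentric spheres, and $A_\pm$ are constant multiples of the identity.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
We first show that $A$ is regular. Let $Q$ be a cylinder of small radius $\rho$. If $\varphi$ has no zero in $Q$, then $A$ agrees with $A_+$ or with $A_-$ there, so it is close to a constant in the mean. This covers all small cylinders near $\partial\Omega$. If $\varphi(t_0,x_0)=0$ at a point of $Q$, then, since $2\gamma>1$,
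\[
\varphi(t,x)=\nabla_x\varphi(t_0,x_0)\cdot(x-x_0)+o(\rho)\qquad\text{on }Q.
\]
By compactness the error is uniform and $|\nabla_x\varphi(t_0,x_0)|$ is bounded below. So $A$ is close in the mean to a field that is constant on either side of a hyperplane. The same argument applies to $A(t)^T$, uniformly in $t$. Hence Theorem~\ref{thm:DK}(b) applies for every $\nu$.

Next, $|\nabla_x\varphi|$ is bounded below near the zero set. By Fubini's theorem,
\begin{equation}\label{eq:layer}
|\{y\in B(x,R)\cap\Omega:|\varphi(t,y)|\le d\}|\lesssim dR^{N-1}\qquad(d>0,\ R\le1).
\end{equation}
Let $\rho=\rho_j$. A point $y$ that changes sides between times $t-\rho^2$ and $t$ satisfies $|\varphi(t,y)|\lesssim\rho^{2\gamma}$. By \eqref{eq:layer} with $R=\rho$,
\[
a_{1,j}(t,x)\lesssim\rho^{2\beta}+\rho^{2\gamma-1}\one_{\{|\varphi(t,x)|\le C\rho\}}.
\]
Using \eqref{eq:layer} again, we bound the left hand side of \eqref{eq:mean} by a multiple of
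\[
\rho^{2\beta}+\rho^{2\gamma-1}(\rho/R)^{1/p}\le(\rho/R)^{2\beta}+(\rho/R)^{2\gamma-1+1/p}.
\]
Both exponents exceed $1$, so Corollary~\ref{cor:mean} applies.
\end{proof}

\begin{proof}[Proof of (b)]
Let $\Omega=B(0,3)$, $T=2\pi$ and $\varphi=|x|^2-\xi(t)^2$, where
\[
\xi(t)=\tfrac32+\tfrac1{20}\sum_{k\ge1}2^{-\gamma k}\cos(2^kt)\in(\tfrac54,\tfrac74).
\]
This Weierstrass function is $\gamma$-H\"older. For $h_k=\pi2^{-k}$, the Fourier coefficient of $\xi(\cdot+h_k)-\xi$ at frequency $2^k$ has size comparable to $h_k^\gamma$. Together with the H\"older bound this gives $c,\eta>0$ such that
\begin{equation}\label{eq:weier}
\int_E|\xi(t+h_k)-\xi(t)|\,dt\ge ch_k^\gamma\qquad\text{whenever }|(0,T)\setminus E|<2\eta.
\end{equation}

\emph{Step 1: a solution with non-zero flux.} For $\eps\in(0,1)$ let $A=a\operatorname{Id}$ with $a=1+\eps\one_{\{|x|<\xi(t)\}}$. Put $U=t(9-|x|^2)$ and $f=\dot U-\Delta U$, and let $u$ be the weak solution with $u(0)=0$. It is radial. With $y=|x|$, the flux $b=a\,\partial_yu$ satisfies
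\begin{equation}\label{eq:flux}
\partial_yb=\dot u-f-(N-1)b/y.
\end{equation}
The energy estimate gives $b\to-2ty$ in $L^2((0,T)\times(1,2))$ as $\eps\to0$.

Fix $p_0\in(1,\min\{p,2\})$. Part (a) applies in $L^{p_0}(L^{p_0})$, with constants independent of $\eps$. By \eqref{eq:flux}, $b$ stays bounded in $L^{p_0}(0,T;W^{1,p_0}(1,2))$. By Ehrling's lemma it therefore converges in $L^1(0,T;C[1,2])$. So we can fix $\eps>0$ and $c_0>0$ such that $J(t)=b(t,\xi(t))$ satisfies $|J|\ge c_0$ outside a set of measure less than $\eta$.

\emph{Step 2: the contradiction.} Suppose that maximal $L^q(L^p)$-regularity holds. By part (a) and uniqueness in $L^{\min\{q,p_0\}}(L^{p_0})$, the solution for the datum $f$ is $u$. By \eqref{eq:flux}, $g=|\dot u|+|\partial_yb|$ then lies in $L^1(0,T;L^p(1,2))$. Let $g_\rho(s)$ be the $L^p$ norm of $g(s)$ over $\{|y-\xi(s)|<4\rho\}$. By dominated convergence, $g_\rho\to0$ in $L^1(0,T)$ as $\rho\to0$.

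Choose $\psi\in C_c^\infty(-3,3)$ with
\[
\psi=1\text{ on }[-1,1],\qquad \frac1{1+\eps}\int_{-3}^0\psi+\int_0^3\psi=0.
\]
Let $h=\rho^2$ be so small that $|\xi(s)-\xi(t)|\le\rho$ for $|s-t|\le h$. For fixed $t$ and $s\in[t,t+h]$ put
\[
m(s)=\int\partial_yu(s,y)\,\psi\Bigl(\frac{y-\xi(t)}\rho\Bigr)dy.
\]
Integration by parts gives
\[
|m(t+h)-m(t)|\lesssim\rho^{-1/p}\int_t^{t+h}g_\rho(s)\,ds.
\]
On the other hand, $\partial_yu=b/a$, and $|b(s,y)-J(s)|\lesssim\rho^{1-1/p}g_\rho(s)$ on the support of the integrand. By the choice of $\psi$,
\[
m(s)=-\frac\eps{1+\eps}J(s)\,(\xi(s)-\xi(t))+O\bigl(\rho^{2-1/p}g_\rho(s)\bigr).
\]
Since $\rho^{2-1/p}=h^\gamma$, we conclude that for almost all $t\in(0,T-h)$
\[
|J(t+h)|\,|\xi(t+h)-\xi(t)|\lesssim h^\gamma\Bigl(g_\rho(t)+g_\rho(t+h)+\frac1h\int_t^{t+h}g_\rho\Bigr).
\]
Take $h=h_k$ and integrate over $E=\{t\in(0,T-h):|J(t+h)|\ge c_0\}$. The right hand side gives $o(h_k^\gamma)$, which contradicts \eqref{eq:weier}.
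\end{proof}

\section{Maximal Regularity under H\"older Continuity with Values in $L^r$}

We return to the spatial hypotheses of \cite{Fac15}. The theorem proved there is the implication (ii)$\Rightarrow$(i) below for $r=\infty$ and $p\ge2$.

\begin{theorem}\label{thm:Lr}
Let $\Omega\subset\R^N$, $N\ge2$, be a bounded $C^1$ domain, $p,q\in(1,\infty)$, $r\in[1,\infty]$ and $\beta\in(0,1]$. The following are equivalent.
\begin{enumerate}[label=\normalfont(\roman*)]
\item The problem \eqref{nacp} has maximal $L^q(L^p)$-regularity for every uniformly $VMO$ coefficient field with
\[
\sup_{s\ne t}|t-s|^{-\beta}\|A(t)-A(s)\|_{L^r(\Omega)}<\infty.
\]
\item The three inequalities \eqref{eq:range} hold.
\end{enumerate}
If \textnormal{(ii)} fails, there is a symmetric and uniformly continuous counterexample.
\end{theorem}

\subsection{Sufficiency}

The field $A$ is regular by Corollary~\ref{cor:vmo}. Put $m=\max\{p,r\}$ and $e=2\beta-\frac Nr+\frac Nm$. Condition \eqref{eq:range} says precisely that $e>1$ and $e\ge\frac Nm$. The function $a_{1,j}(t,\cdot)$ is at most an average over $s$ of the convolutions of $|A(t)-A(s)|$ with the normalized indicator of $B(0,\rho_j)$. Young's inequality gives $\|a_{1,j}(t,\cdot)\|_{L^m}\lesssim\rho_j^e$. So the left hand side of \eqref{eq:mean} is
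\[
\lesssim\rho_j^eR^{-N/m}\le(\rho_j/R)^e,
\]
and Corollary~\ref{cor:mean} proves (i).\qed

\subsection{Necessity}

As in \cite{BMV24}, we choose the solution first and then solve for the coefficients. The lacunary sum in Case~1 below follows the mechanism of Niebel~\cite{Nie26}, who treated $p=q=2$ and $r=\infty$. The radial field in Case~3 is a slowly varying version of Meyers' example~\cite{Mey63}.

\begin{lemma}\label{lem:block}
Suppose that \eqref{eq:range} fails. For every ball $B$ and every $\eps>0$ there are a smooth symmetric field $A$ and a smooth function $u$ on $[0,T]\times\R^N$ with the following properties.
\begin{enumerate}[label=\normalfont(\alph*)]
\item $A-\operatorname{Id}$ and $u$ are compactly supported in $[0,T]\times B$, and $u(0)=0$.
\item $|A-\operatorname{Id}|\le\eps$ and $\|A(t)-A(s)\|_{L^r}\le\eps|t-s|^\beta$.
\item $\|\dot u-\divv(A\nabla u)\|_X<\eps\|\dot u\|_X$.
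\end{enumerate}
\end{lemma}

\begin{proof}
Let $W(t,x)$ be a smooth vector field and $w=\divv W$, with $|\dot W|+|\nabla w|$ small. Put $n=e_1+\nabla w$, $V=\dot W-\nabla w$ and
\[
A_W=\operatorname{Id}+\frac{V\otimes n+n\otimes V}{|n|^2}-\frac{(V\cdot n)\,n\otimes n}{|n|^4}.
\]
This symmetric matrix is a smooth function of $(\dot W,\nabla w)$, and it equals $\operatorname{Id}$ where both vanish. Since $A_Wn=e_1+\dot W$, we have
\begin{equation}\label{eq:exact}
\dot w=\divv\bigl(A_W\nabla(x_1+w)\bigr).
\end{equation}

Assume that $B$ is centred at $0$. Fix $\chi\in C_c^\infty(B(0,\frac12))$ with $\chi=1$ on $B(0,\frac14)$, and $\zeta\in C_c^\infty(B(0,1))$ with $\zeta=1$ on $B(0,\frac12)$. For $\rho\le R\le1$ with $B(0,R)\subset B$ let
\[
W_\rho(t,x)=\rho^2\chi(x/R)\sin(t/\rho^2)\sin(x_1/\rho)\,e_1.
\]
The functions $\dot W_\rho$ and $\nabla\divv W_\rho$ are $O(1)$, and their time derivatives are $O(\rho^{-2})$. On $B(0,R/4)$ we have $\divv\dot W_\rho=\rho^{-1}\cos(t/\rho^2)\cos(x_1/\rho)$. So for $W=\delta W_\rho$ with $\delta$ small,
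\begin{equation}\label{eq:block}
\begin{gathered}
|A_W-\operatorname{Id}|\lesssim\delta,\qquad \|A_W(t)-A_W(s)\|_{L^r}\lesssim\delta R^{N/r}\rho^{-2\beta}|t-s|^\beta,\\
\|t\dot w\|_X\gtrsim\delta\rho^{-1}R^{N/p}.
\end{gathered}
\end{equation}

In each case below, $W$ is a linear combination of the fields $W_\rho$. We also choose $\mu\ge1$, a field $A_0(x)$ and a function $v_0(x)$ with $A_0=\operatorname{Id}$ and $v_0=\mu x_1$ on $B(0,R/2)$. Put
\[
A=A_0+A_W-\operatorname{Id},\qquad v=v_0+\mu w,\qquad u=tv,\qquad f_0=-\divv(A_0\nabla v_0).
\]
By \eqref{eq:exact}, $\dot u-\divv(A\nabla u)=v+tf_0$, while $\dot u=v+\mu t\dot w$. It therefore suffices to keep (b) and to make
\[
\mathcal Q=\frac{\mu\|t\dot w\|_X}{\|v\|_X+\|f_0\|_p}
\]
arbitrarily large. We first fix $\delta\in(0,1)$ small compared with $\eps$. In the first two cases we take $\mu=1$, $A_0=\operatorname{Id}$ and $v_0=\zeta(x/R)x_1$.

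\emph{Case 1: $\beta\le\frac12$.} Fix $R$, let $\ell_k=(T/2\pi)^{1/2}2^{-k}$, and choose $k_0\ge1$ with $\ell_{k_0}\le R$. Put $W=\delta\sum_{k=k_0+1}^{k_0+n}\ell_kW_{\ell_k}$. Since $\sum_k\ell_k\min\{1,h/\ell_k^2\}\lesssim h^{1/2}$, property (b) holds uniformly in $n$. On $B(0,R/4)$,
\[
\dot w=\delta\sum_k\cos(2\pi4^kt/T)\cos(x_1/\ell_k).
\]
The $L^1$ norm of a lacunary cosine polynomial over a period is comparable to the $\ell^2$ norm of its coefficients \cite[Theorem~V.8.20]{Zyg59}. We apply this on $(T/2,T)$ for each $x$ and integrate in $x$. This gives $\|t\dot w\|_X\ge c\sqrt n$ with $c>0$ independent of $n$. The denominator of $\mathcal Q$ stays bounded, so $\mathcal Q\to\infty$.

\emph{Case 2: $2\beta<\frac Nr$.} Take $W=\delta W_\rho$ with $\rho=R/n$. The denominator of $\mathcal Q$ is $\lesssim R^{N/p-1}$, so \eqref{eq:block} gives $\mathcal Q\gtrsim\delta n$. The H\"older constant is $\lesssim\delta n^{2\beta}R^{N/r-2\beta}$. Choose $n$ large and then $R$ small.

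\emph{Case 3: $\frac Nr\le2\beta\le1+\frac Nr-\frac Np$.} Fix $R_0\le1$ with $B(0,R_0)\subset B$, and let $\mu$ be large. Choose a smooth $m\colon(0,\infty)\to[1,\mu]$ with $m=\mu$ on some interval $(0,R_1]$, $m=1$ on $[R_0/4,\infty)$, and
\[
|ym'(y)|+|y^2m''(y)|\le\delta m(y).
\]
This is possible by letting $\log m$ vary slowly as a function of $\log y$. Put
\[
A_0(x)=\operatorname{Id}+\kappa(|x|)\Bigl(\operatorname{Id}-\frac{x\otimes x}{|x|^2}\Bigr),\qquad
\kappa(y)=\frac{y^2m''+(N+1)ym'}{(N-1)m}=O(\delta).
\]
In polar coordinates, with $y=|x|$,
\[
\divv\bigl(A_0\nabla(x_1m(y))\bigr)=\frac{x_1}{y^2}\bigl(y^2m''+(N+1)ym'-(N-1)\kappa m\bigr)=0.
\]
Let $v_0=\zeta(x/R_0)x_1m(|x|)$. Then $f_0=-\Delta(\zeta(x/R_0)x_1)$ does not depend on $\mu$. Also $|v_0|\lesssim1$, because $ym(y)$ is increasing.

Now take $\rho=R=\min\{R_1,1/\mu\}$ and $W=\delta R^{2\beta-N/r}W_R$. By \eqref{eq:block}, property (b) holds and
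\[
\mu\|t\dot w\|_X\gtrsim\mu\delta R^{2\beta-N/r-1+N/p}\ge\mu\delta.
\]
Since $\mu|w|\lesssim\mu R\le1$, we get $\mathcal Q\to\infty$ as $\mu\to\infty$.

These three cases cover every failure of \eqref{eq:range}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:Lr}]
Suppose that (ii) fails. Choose disjoint balls $B_k\subset\Omega$, $k\ge1$, and let $A_k,u_k$ be given by Lemma~\ref{lem:block} for $B_k$ and $\eps=2^{-k-1}$. The field $A=\operatorname{Id}+\sum_k(A_k-\operatorname{Id})$ is symmetric, elliptic, uniformly continuous and $\beta$-H\"older with values in $L^r(\Omega)$. It agrees with $A_k$ on $B_k$. So each $u_k$ solves \eqref{nacp} with $u_0=0$ and a right hand side $f_k$ that satisfies $\|\dot u_k\|_X>2^{k+1}\|f_k\|_X$. Hence maximal regularity fails.
\end{proof}

\end{document}
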